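# The Diversity-Multiplexing Tradeoff of Amplify-and-Forward Relaying in Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best diversity-multiplexing tradeoff (DMT) of amplify-and-forward (AF) relaying has been known only for special topologies. We characterize it for every single-source, single-destination Rayleigh network, with any numbers of antennas and any duplex constraints. It equals a cut-set bound in which a relay may lie fractionally on both sides of the cut. A sequential scheme approaches this bound with a fixed schedule and no channel knowledge at the relays. We then evaluate the bound for single-antenna half-duplex networks on arbitrary graphs. Let $\lambda$ be the number of link-disjoint source-destination paths, and let $\lambda'$ be the least such number after one relay is deleted. If $\lambda'\ge2$ and $\lambda\notin\{2,3,5\}$, the tradeoff is the polygon through $(0,\lambda)$, $(1/2,\min\{\lambda',\lambda/2\})$ and $(1,0)$. For every other network it lies at most $r$ below this polygon at multiplexing gain $r$.

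## I. Introduction and Problem Description

AF relays only store samples and retransmit linear combinations of them, so it is useful to know how much reliability they can deliver. In slow fading, the usual measure is the DMT of Zheng and Tse [2]. For one half-duplex relay, Azarian *et al.* [3] found the best AF scheme. For several relays in a two-hop network, Yang and Belfiore [1] introduced sequential slotted AF. The relays take turns, each forwarding what it has just heard. The equivalent channel is triangular, its determinant is bounded below by a product of per-slot gains, and the loss at the end of the frame vanishes as the frame grows.

Later work treated multihop networks one family at a time. Sreeram, Birenjith and Kumar [4] found both end points of the DMT of full-duplex networks. They also achieved $\lambda(1-r)$ in acyclic single-antenna full-duplex networks. With half-duplex relays they achieved this line for unions of node-disjoint paths, for fully connected layered networks and for certain other layered networks [5]. Oveis Gharan, Bayesteh and Khandani [6] achieved maximum diversity in every half-duplex network and gave lower bounds at positive multiplexing gains. Pedarsani, Lévêque and Yang [7] showed that linear relaying is optimal in full-duplex two-hop MIMO networks. Nonlinear relaying attains the cut-set bound of any given schedule [8], but this does not identify the best schedule, a problem left open in [4].

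This leads to the following question: *what is the best DMT of AF relaying in an arbitrary network, and which schedule achieves it?* Our contributions are as follows.

- We bound the DMT of every AF scheme by a *fractional cut-set bound*. The bound remains valid if the schedule adapts to the channel and the relays use channel-dependent bounded gains.
- We extend the sequential scheme of [1] to arbitrary networks and prove that it meets this bound (Theorem 1). This is a max-flow min-cut theorem for AF relaying.
- We evaluate the bound in closed form for single-antenna half-duplex networks, apart from some cases of low connectivity (Theorem 2). Under its hypotheses, half-duplex AF achieves the line $\lambda(1-r)$ if and only if no single relay controls more than half of the diversity.

Boldface letters denote vectors and matrices, $\dagger$ is the conjugate transpose, and $(x)^+=\max(x,0)$. Logarithms are natural and $\rho$ is the SNR. The symbols $\doteq$ and $\dot\le$ compare exponents of $\rho$ as $\rho\to\infty$.

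Section II gives the model and Section III the upper bound. Section IV presents the sequential scheme and the two theorems. Section V contains examples and Section VI concludes. Detailed proofs are in the Appendix.

## II. System Model

### A. Basic Assumptions

The network has a source $\mathsf s$, a destination $\mathsf d$ and finitely many relays, each with finitely many antennas. The gains from transmit to receive antennas form a matrix $\mathbf H$. Its entries are linear functions of a vector $\mathbf w\sim\mathcal{CN}(0,\mathbf I)$ that stays fixed during transmission. This allows missing links, cycles, correlation and reciprocity. The destination knows $\mathbf w$, and every receive antenna has independent unit-variance Gaussian noise.

A *mode* $\sigma=(A,B)$ is a set $A$ of transmitting antennas of the source and relays, together with a set $B$ of listening antennas of the relays and destination. Duplex constraints are described by a family of allowed modes that is closed under taking subsets of $A$ and $B$. For example, a half-duplex relay cannot have antennas in both sets.

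Let $\mathcal I$ be the set of nonempty allowed modes with $|A|=|B|$ for which
$$\Delta_\sigma\triangleq\det\mathbf H[B,A]$$
is not identically zero. Each $\Delta_\sigma$ is a homogeneous polynomial in $\mathbf w$.

### B. Amplify-and-Forward Schemes

*1) Definition:* A frame has $L$ slots, each with an allowed mode. In each slot, a relay sends linear combinations of samples that it heard earlier in the frame. The modes and coefficients may depend on $\rho$ but not on $\mathbf w$, and $L$ is fixed. Each node has power at most $\rho$ per slot, averaged over the message, noise and fading.

*2) Equivalent channel:* One frame gives a linear channel $\mathbf y=\mathbf E\mathbf x+\mathbf z$, whose noise covariance satisfies $\boldsymbol\Sigma\succeq\mathbf I$.

### C. Diversity-Multiplexing Tradeoff

With an input covariance $\mathbf Q$ independent of $\mathbf w$, the outage probability at multiplexing gain $r>0$ is
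$$P_{\rm out}=\Pr\{\log\det(\mathbf I+\boldsymbol\Sigma^{-1}\mathbf E\mathbf Q\mathbf E^\dagger)<Lr\log\rho\}.$$
Let $d_{\rm AF}(r)$ be the supremum of $\liminf(-\log P_{\rm out}/\log\rho)$ over all schemes. Approximately universal codes turn outage exponents into error exponents for any fading law [10], [11], so we consider only outage.

## III. Fractional Cuts and Upper Bound on the DMT

### A. The Scaled Network

A *fractional cut* is a real function $\beta$ on the nodes with $\beta(\mathsf s)=0$ and $\beta(\mathsf d)=1$. Each antenna inherits the value of its node. For $\sigma=(A,B)$, put
$$\beta(\sigma)=\sum_{b\in B}\beta(b)-\sum_{a\in A}\beta(a),$$
and define $d_\beta(r)$ by
$$\Pr\{\rho^{\beta(\sigma)}|\Delta_\sigma|^2\le\rho^r\ \text{ for all }\sigma\in\mathcal I\}\doteq\rho^{-d_\beta(r)}.\tag{1}$$
The exponent exists and is continuous in $r$ by Lemma 3 in Appendix A.

To interpret (1), give each link $u\to v$ the SNR $\rho^{\beta(v)-\beta(u)}$. Then (1) is the probability that no allowed mode, regarded as a point-to-point MIMO channel, supports multiplexing gain $r$. With full-duplex relays and $\beta\in\{0,1\}$, this is the outage of an ordinary cut.

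### B. Upper Bound on the DMT

**Proposition 1.** *For every fractional cut, $d_{\rm AF}(r)\le d_\beta(r)$. The bound also holds for schemes whose modes and coefficients depend on $\mathbf w$, if the coefficients are uniformly bounded by $\rho^{o(1)}$.*

*Proof:* See Appendix B.

The reason is that a linear relay commutes with scalars. Amplifying its input and attenuating its output by the same factor leaves $\mathbf E$ unchanged.

## IV. The Sequential Scheme

### A. Equivalent Linear Fading Channel

A *schedule* is a vector $c\in\mathbb R_+^{\mathcal I}$. Write $|c|=\sum_\sigma c_\sigma$, and let $V(c)$ be the $c$-weighted number of listening destination antennas. The schedule is

- *balanced* if, at every relay, the $c$-weighted numbers of listening and transmitting antennas are equal;
- *admissible* if $\Pr\{\prod_\sigma|\Delta_\sigma|^{2c_\sigma}\le\rho^{-1}\}\ \dot\le\ \rho^{-1}$.

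Admissibility is the log canonical condition of singularity theory [13].

Suppose that $c$ is balanced and rational. A *round* has $P$ slots, of which $P_\sigma=Pc_\sigma/|c|$ use mode $\sigma$. A frame has $M$ rounds. In each round the source sends $K=PV(c)/|c|$ new samples, and every relay retransmits, unchanged, the samples that it heard in the previous round. In the first round the relays send zeros.

As in [1], the equivalent channel is block lower-triangular, and only the ends of the frame are wasted. Interference between relays is simply forwarded.

**Proposition 2.** *If $c$ is balanced and admissible, sequential schemes approach the diversity gain $V(c)-r|c|$.*

*Proof:* See Appendix C.

### B. Arbitrary Networks

**Theorem 1.** *For every network and every $r>0$,*
$$d_{\rm AF}(r)=\inf_\beta d_\beta(r)=\max_c\,\bigl(V(c)-r|c|\bigr),\tag{2}$$
*where the maximum is over balanced admissible schedules.*

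*Proof:* See Appendix D.

In particular, $d_{\rm AF}$ is always convex. Adaptive scheduling, channel-dependent bounded gains and mixing of stored samples do not improve it.

### C. Single-Antenna Half-Duplex Networks

Now let the network be a directed graph with single-antenna nodes and at least one relay. All relays are half-duplex. The link gains are i.i.d. $\mathcal{CN}(0,1)$, except that opposite links may have equal gains.

Let $\lambda$ be the maximum number of link-disjoint $\mathsf s$–$\mathsf d$ paths. Let $\lambda'$ be the minimum of this number over all deletions of one relay. Put $\lambda^*=\min\{\lambda',\lambda/2\}$ and
$$D(r)=\max\{\lambda-2(\lambda-\lambda^*)r,\ \ 2\lambda^*(1-r)\}.$$

**Theorem 2.** *For every such network and $0<r\le1$,*
$$D(r)-r\le d_{\rm AF}(r)\le D(r).$$
*If $\lambda'\ge2$ and $\lambda\notin\{2,3,5\}$, then $d_{\rm AF}(r)=D(r)$.*

*Proof:* See Appendix G.

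**Corollary 1.** *Suppose that $\lambda=4$ or $\lambda\ge6$, that $\lambda'\ge\lambda/2$, and that the source has exactly $\lambda$ outgoing links or the destination has exactly $\lambda$ incoming links. Then $\lambda(1-r)$ is the optimal DMT over all relaying strategies, even full-duplex ones, and half-duplex AF approaches it.*

*Proof:* The cut-set bound [12] at that terminal equals $\lambda(1-r)=D(r)$. ∎

As in [5] and in link scheduling [14], we describe a schedule by colouring links. A proper colouring is not enough here, because the determinant of a mode can vanish by cancellation.

Take $F$ link-disjoint $\mathsf s$–$\mathsf d$ paths whose union is acyclic, and order their nodes topologically. The *wires* at a relay $u$ are the $F$ path links whose tail precedes $u$ and whose head does not. A wire either *enters* $u$ or is *passing*. A colouring of the path links is *ordered* if the following hold at every node $u\ne\mathsf d$:

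1. The path links leaving $u$ have distinct colours, none of which enters $u$.
2. These links can be listed as $e_1,\dots,e_k$ so that no passing wire with the colour of $e_i$ ends at the head of $e_j$, for any $j\ge i$.

Each colour class is then a matching, and hence defines a half-duplex mode.

**Lemma 1.** *An ordered colouring with $\mu$ colours gives $d_{\rm AF}(r)\ge F-\mu r$.*

**Lemma 2.** *Suppose that each relay lies on at most $\mu/2$ of the $F$ paths. If $\mu\ge F+1$, or if $\mu=F\ge4$, there is an ordered colouring with $\mu$ colours for some topological order.*

The lemmas are proved in Appendices E and F.

### D. Discussion

*1) Full-duplex relays:* For such relays, a colour may both enter and leave a node. The first argument of Appendix F then works with $\mu=F$. Together with Appendices E and G, it gives $d_{\rm AF}(r)=\lambda(1-r)$ for every single-antenna full-duplex network, including those with cycles.

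*2) Implementation:* The schedule depends only on the graph and on $r$. Apart from the case treated at the end of Appendix G, it comes from one maximum-flow computation and one pass through the nodes.

## V. Examples

All values in this section are exact.

### A. Two Shared Relays

Take two complete graphs on $n\ge7$ nodes that share two relays, with $\mathsf s$ in one and $\mathsf d$ in the other. There are only two node-disjoint paths, but $\lambda=n-1$ and $\lambda'=n-2$. Half-duplex AF achieves $(n-1)(1-r)$, which no strategy can beat.

### B. One Shared Relay

Take two complete graphs on seven nodes that share one relay, again with $\mathsf s$ in one and $\mathsf d$ in the other. Add two disjoint links from unshared relays of the first to unshared relays of the second. Then $\lambda=6$ and $\lambda'=2$, so
$$d_{\rm AF}(r)=\max\{6-8r,\ 4-4r\}.$$
Full-duplex AF achieves $6-6r$. The half-duplex loss is therefore positive for all $0<r<1$.

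### C. A Single Relay with a Direct Link

Here $\lambda=2$ and $\lambda'=1$. Giving the relay $\beta=1/2$ yields $d_\beta(r)=(1-r)^++(1-2r)^+$, the bound of [3]. For $r\le1/2$ this equals $D(r)-r$. Thus the lower bound in Theorem 2 is attained, and some connectivity hypothesis is necessary for equality with $D$.

## VI. Conclusion and Future Work

The optimal AF tradeoff of every Rayleigh network is its fractional cut-set bound, and sequential forwarding approaches it. For single-antenna half-duplex networks with $\lambda'\ge2$ and $\lambda\notin\{2,3,5\}$, it depends only on $\lambda$ and $\lambda'$.

We have not evaluated (2) in closed form for all the remaining graphs or for general multi-antenna networks. Nonlinear relays and unbounded channel-dependent gains lie outside Theorem 1. For those strategies we settle the scheduling problem only in the setting of Corollary 1.

## Appendix

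Let $\mathcal G=\{\|\mathbf w\|\le\log\rho\}$. Its complement has probability smaller than every power of $1/\rho$. On $\mathcal G$, every fixed polynomial in $\mathbf w$ is bounded by $\rho^{o(1)}$.

### A. Preliminaries

We use Berndtsson's complex version of Prékopa's theorem [9, Theorem 1.2], in the following form. Let $\varphi(\mathbf z,\mathbf w)$ be plurisubharmonic on $\mathbb C^m\times\mathbb C^n$ and invariant under $\mathbf w\mapsto e^{i\theta}\mathbf w$. If $\int e^{-\varphi(\mathbf z,\mathbf w)}d\mathbf w$ is finite for all $\mathbf z$, then its negative logarithm is plurisubharmonic in $\mathbf z$.

**Lemma 3.** *For every $x\in\mathbb R^{\mathcal I}$ there is a finite $\Lambda(x)\ge0$ such that*
$$\Pr\{|\Delta_\sigma|^2\le\rho^{-x_\sigma}\text{ for all }\sigma\}\doteq\rho^{-\Lambda(x)}.$$
*The function $\Lambda$ is convex and positively homogeneous, and it vanishes when $x\le0$.*

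*Proof:* Apply Berndtsson's theorem to
$$\varphi_N=\|\mathbf w\|^2+N\Bigl(\max_\sigma\bigl(\operatorname{Re}z_\sigma+\log|\Delta_\sigma(\mathbf w)|^2\bigr)\Bigr)^+ .$$
Rotation invariance follows from the homogeneity of the $\Delta_\sigma$. The resulting function depends only on $x=\operatorname{Re}\mathbf z$, so it is convex in $x$. Letting $N\to\infty$ shows that
$$\Phi(x)=-\log\Pr\{|\Delta_\sigma|^2\le e^{-x_\sigma}\text{ for all }\sigma\}$$
is convex.

The event contains a ball about the origin of radius $e^{-O(1+\|x\|)}$, so $0\le\Phi(x)=O(1+\|x\|)$. Hence $\Lambda(x)=\lim_{\tau\to\infty}\Phi(\tau x)/\tau$ exists, and is finite, convex and positively homogeneous. For $x\le0$ we have $\Phi(\tau x)\le\Phi(0)$. ∎

In particular, $\Lambda$ is continuous, and $d_\beta(r)=\Lambda\bigl((\beta(\sigma)-r)_\sigma\bigr)$.

### B. Proof of Proposition 1

Let $\widetilde{\mathbf H}$ be the block-diagonal matrix formed from the channels of the $L$ slots. Partition its rows into relay and destination samples, and its columns into relay and source samples. Let $\mathbf G$ be the relay operator, which has one diagonal block per relay. Then
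$$\mathbf E=\widetilde{\mathbf H}_{22}+\widetilde{\mathbf H}_{21}\mathbf G(\mathbf I-\widetilde{\mathbf H}_{11}\mathbf G)^{-1}\widetilde{\mathbf H}_{12},$$
and $\det(\mathbf I-\widetilde{\mathbf H}_{11}\mathbf G)=1$ by causality.

Take sets $I$ of destination samples and $J$ of source samples, both of size $j$. As in algebraic network coding [15], the Schur complement formula gives
$$\det\mathbf E[I,J]=\det\begin{bmatrix}\mathbf I-\widetilde{\mathbf H}_{11}\mathbf G&\widetilde{\mathbf H}_{12}[\cdot,J]\\-\widetilde{\mathbf H}_{21}[I,\cdot]\mathbf G&\widetilde{\mathbf H}_{22}[I,J]\end{bmatrix}.$$
Expanding in the identity block and applying the Cauchy–Binet formula yields
$$\det\mathbf E[I,J]=\sum_{U,U'}\pm\det\mathbf G[U',U]\ \det\widetilde{\mathbf H}[U\cup I,U'\cup J].\tag{3}$$

In a nonzero term, $U$ and $U'$ contain equally many samples of each relay. The last determinant is therefore, up to sign, a product of at most $L$ factors $\Delta_\sigma$ whose values $\beta(\sigma)$ sum to $j$. Call this a *$j$-product*. Fix $0<r'<r$. On the event in (1) at rate $r'$, every $j$-product $\Pi$ satisfies
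$$\rho^j|\Pi|^2\le\rho^{Lr'}.\tag{4}$$

By (3), every $j\times j$ minor of $\rho^{-1/2}\mathbf E\mathbf Q^{1/2}$ is a linear combination of $j$-products. We claim that the coefficients can be taken bounded by $\rho^{o(1)}$. For bounded channel-dependent gains this follows directly from (3), since $\|\mathbf Q\|=O(\rho)$.

For channel-independent gains of any size, write the noiseless transmitted signals as $\mathbf K(\mathbf w)\mathbf x$. The matrix $\mathbf K$ is polynomial in $\mathbf w$, of degree at most $L$. The power constraint bounds the mean square of $\rho^{-1/2}\mathbf K\mathbf Q^{1/2}$. All norms on polynomials of bounded degree are equivalent, so its polynomial coefficients are bounded. The same then holds for $\rho^{-1/2}\mathbf E\mathbf Q^{1/2}$ and its minors. Expressing these minors in a fixed basis of $j$-products proves the claim. The bounds are uniform because there are finitely many mode sequences.

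Finally, $\det(\mathbf I+\mathbf E\mathbf Q\mathbf E^\dagger)$ is the sum of the squared moduli of all minors of $\mathbf E\mathbf Q^{1/2}$, including the empty one. By (4), it is at most $\rho^{Lr'+o(1)}$ on the event considered. Since $\boldsymbol\Sigma\succeq\mathbf I$, this event implies outage for large $\rho$. Thus $d_{\rm AF}(r)\le d_\beta(r')$, and we let $r'\uparrow r$. ∎

### C. Proof of Proposition 2

Restricting to $\mathcal G$ shows that decreasing the coordinates of $c$ preserves admissibility. The balance equations have integer coefficients, so $c$ is a limit of rational balanced schedules $c'\le c$. We may therefore assume that $c$ is rational and nonzero.

Let $q$ be the number of samples stored by the relays per round. Without noise, one round maps the $q$ stored samples and $K$ source samples to $q$ new stored samples and $K$ destination samples. Up to permutations this map is block-diagonal, and its determinant has modulus $\prod_\sigma|\Delta_\sigma|^{P_\sigma}$.

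Let $\mathbf W$ map the initial stored samples and all source samples of the frame to the final stored samples and all destination samples. It is a product of $M$ round maps, each padded with an identity. Hence it has order $MK+q$ and
$$|\det\mathbf W|=\prod_\sigma|\Delta_\sigma|^{MP_\sigma}.$$

The matrix $\mathbf E$ is obtained by deleting $q$ rows and $q$ columns of $\mathbf W$. Each deletion divides $\det(\mathbf I+\rho\mathbf W\mathbf W^\dagger)$ by at most $1+\rho\|\mathbf W\|^2$. On $\mathcal G$, therefore,
$$\det(\mathbf I+\rho\mathbf E\mathbf E^\dagger)\ge\rho^{MK-q-o(1)}\prod_\sigma|\Delta_\sigma|^{2MP_\sigma}.\tag{5}$$

Take $\mathbf Q=a\rho\mathbf I$. A small enough constant $a>0$ meets all power constraints for large $\rho$. On $\mathcal G$ we also have $\|\boldsymbol\Sigma\|\le\rho^{o(1)}$. By (5), outage on $\mathcal G$ implies
$$\prod_\sigma|\Delta_\sigma|^{2c_\sigma}\le\rho^{-y+o(1)},\qquad y=V(c)-r|c|-\frac{q|c|}{MP}.$$
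If $y>0$, admissibility gives $P_{\rm out}\ \dot\le\ \rho^{-y}$. Now let $M\to\infty$. ∎

### D. Proof of Theorem 1

By Propositions 1 and 2, it suffices to find a balanced admissible $c$ with $V(c)-r|c|=\inf_\beta d_\beta(r)$.

For a node $v$, let $b^v_\sigma$ be its number of listening antennas in mode $\sigma$ minus its number of transmitting antennas. Put $x^0=b^{\mathsf d}-r\mathbf 1$, and let $Y$ be the span of the vectors $b^v$ of the relays. The function
$$\bar\Lambda(x)=\inf_{y\in Y}\Lambda(x+y)$$
is finite and sublinear by Lemma 3, and $\bar\Lambda(x^0)=\inf_\beta d_\beta(r)$.

The Hahn–Banach theorem gives a vector $c$ such that $\langle c,x\rangle\le\bar\Lambda(x)\le\Lambda(x)$ for all $x$, with $\langle c,x^0\rangle=\bar\Lambda(x^0)$. Since $\Lambda$ vanishes on $x\le0$, we have $c\ge0$. Since $\bar\Lambda$ vanishes on $Y$, the schedule $c$ is balanced. Moreover, $\langle c,x^0\rangle=V(c)-r|c|$.

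It remains to prove admissibility. Put $\xi_\sigma=-\log|\Delta_\sigma|^2/\log\rho$. Fix $\epsilon>0$ and a constant $R>0$ with $c_\sigma R\ge1$ whenever $c_\sigma>0$. On $\mathcal G$, all $\xi_\sigma\ge-\epsilon$ for large $\rho$.

Let $x_\sigma$ be $\min\{\xi_\sigma,R\}$ rounded down to a multiple of $\epsilon$. The vector $x$ takes finitely many values, and $\langle c,\xi\rangle\ge1$ implies $\langle c,x\rangle\ge1-\epsilon|c|$. For each such value,
$$\Pr\{\xi\ge x\}\doteq\rho^{-\Lambda(x)}\le\rho^{-1+\epsilon|c|}.$$
Sum over these values and let $\epsilon\to0$. ∎

### E. Proof of Lemma 1

Give weight one to the mode of each nonempty colour class. This schedule is balanced, with $V(c)=F$ and $|c|\le\mu$. We show that it is admissible.

Condition on all gains that are independent of the path gains. Order the path links by their tails, and order links with the same tail by their listing. Let a colour class consist of the links $e_j=(u_j,v_j)$ in this order. Let $\delta_j$ be the minor with rows $v_1,\dots,v_j$ and columns $u_1,\dots,u_j$, and put $\delta_0=1$.

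We claim that every entry of this submatrix other than $h_{e_j}$ is either conditioned upon or is the gain of a path link earlier than $e_j$. There are three cases.

- A path link leaving $u_i$, with $i<j$, is earlier.
- If a link leaving $u_i$ shares its gain with an opposite path link, the tail of that path link precedes $u_i$.
- If $(u_j,v_i)$ is a path link and $i<j$, then $e_i$ is a passing wire at $u_j$ with the colour of $e_j$. By condition 2, $(u_j,v_i)$ is listed before $e_j$.

Inductively, $\delta_j\ne0$ almost surely and $\delta_j/\delta_{j-1}=h_{e_j}-\eta_{e_j}$, where $\eta_e$ depends only on earlier and conditioned gains. Every path link has exactly one colour, so
$$\prod_\sigma|\Delta_\sigma|^{c_\sigma}=\prod_e|h_e-\eta_e|.$$

For $0<\theta<1$ and $h\sim\mathcal{CN}(0,1)$, we have $\sup_\eta\mathbb E|h-\eta|^{-2\theta}<\infty$. Integrating the gains in reverse order bounds $\mathbb E\prod_\sigma|\Delta_\sigma|^{-2\theta c_\sigma}$ by a constant that does not depend on the conditioned gains. Markov's inequality with $\theta\uparrow1$ proves admissibility, and Proposition 2 applies. ∎

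### F. Proof of Lemma 2

Only path links are considered here. Give the links leaving $\mathsf s$ distinct colours, and then process the relays in order. Suppose that the current relay $u$ lies on $k$ paths, so that it has $F-k$ passing wires.

A colour is *available* if it does not enter $u$. There are $n=\mu-k\ge k$ available colours. The *cost* of a colour is the number of passing wires of that colour that end at heads of links leaving $u$.

**Fact.** *Any $k$ available colours of total cost less than $k$ can be assigned to the links leaving $u$ so that conditions 1 and 2 hold.*

Indeed, some head receives no passing wire in any of these colours. List its link last and give it the most expensive colour. If $k>1$, the remaining colours have total cost less than $k-1$, so induction applies.

*1) The case $\mu\ge F+1$:* The $n$ available colours have total cost at most $F-k<n$. The $k$ cheapest therefore have total cost less than $k$, and the Fact applies.

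*2) The case $\mu=F\ge4$:* Call a relay *tight* if $k=F/2$. Call it *terminal* if its only outgoing link goes to $\mathsf d$. Place the terminal relays last in the order.

The *state* at $u$ is the colouring of its $F$ wires. It is

- *rainbow* if all the colours are distinct;
- *paired* if each colour present occurs exactly twice;
- *heavy* if some colour occurs more than $\lceil F/2\rceil$ times.

A colour absent from the state is *fresh*. A fresh colour can replace the colour of any outgoing link, provided that no other outgoing link uses it.

The first relay has $k=1$ and a rainbow state. At every later nonterminal relay we maintain the following invariant.

- **(N)** If the relay is not tight, the state is neither rainbow nor heavy.
- **(T)** If it is tight, some entering colour is also on a passing wire, and the state is not paired.

Let $u$ be nonterminal. The *new state* is the state just after $u$ is processed.

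**Step 1: we make the new state non-rainbow.** Suppose first that the passing wires have distinct colours, so that every cost is at most one.

If $k=1$, the head of the outgoing link is a relay. At least $F/2\ge2$ passing wires do not end there. One of them has an available colour, which has cost zero, and we use it.

If $k\ge2$, the state is not rainbow, so a fresh colour exists. Some passing colour is available: either $F-k>k$, or $u$ is tight and the state is not paired. Apply the Fact to $k$ available colours that include this colour and a fresh one.

Suppose instead that two passing wires share a colour. The new state cannot be rainbow, and we apply the Fact to the $k$ cheapest available colours. If $u$ is tight, (T) bounds the total cost of all available colours by $n-1$, which suffices.

If $u$ is not tight, then $n>k$ and a fresh colour exists. When all chosen colours cost at most one, their total is at most $k-1$. Otherwise each unchosen colour costs at least two, and the chosen total is at most $n-2(n-k)\le k-1$.

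**Step 2: we adjust the colouring for the next relay $u'$.**

*(a) $u'$ is neither tight nor terminal.* Suppose that the new state is heavy. The heavy colour is then on $\lceil F/2\rceil$ passing wires and one outgoing link. If $u$ were tight, all passing wires would have this available colour, contrary to (T). Thus $k\le\lceil F/2\rceil-1$.

There are at least $\lceil F/2\rceil-1\ge k$ fresh colours, so one is unused. Recolour the heavy outgoing link with it. The new state is now neither heavy nor rainbow.

*(b) $u'$ is tight.* Suppose that, in the new state, no colour entering $u'$ is on another wire. Let $C$ be the set of colours entering $u$. Let $B$ be the set of colours on passing wires that end at $u'$. If $(u,u')$ is a link, its colour is on no passing wire, so we may move it to the front of the list.

If $B\not\subseteq C$ and some outgoing link differs from $(u,u')$, recolour that link with a colour in $B\setminus C$. Condition 2 is preserved, and a colour entering $u'$ is now repeated.

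Otherwise, $(u,u')$ must be a link. If it were not, we would have $|B|=F/2$ and $B\subseteq C$, and the state at $u$ would be paired. So $|B|=F/2-1$, and either $k=1$ or $B\subseteq C$.

Some passing wire that does not end at $u'$ has an available colour $a$, and $a\notin B$ by our supposition. For $k=1$, this holds because there are $F/2$ such wires and the state is not heavy. If $B=C$, any such wire will do. In the remaining case, $k=F/2$ and there is exactly one such wire. Its colour is available because the state is not paired.

Give $(u,u')$ the colour $a$ and list it last. Give the other $k-1$ links fresh colours. When $k>1$ there are enough of them: $B\subseteq C$, and the number of other passing wires is one for $k=F/2$ and two for $k=F/2-1$.

We have now obtained the first part of (T) at $u'$. Suppose that the new state is paired. If $u$ were tight, its passing wires would carry exactly the outgoing colours, contrary to (T). Hence $k<F/2$, and some colour neither enters $u$ nor appears in the new state. Recolour one outgoing link with it.

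The new state is no longer paired. Before this change, every colour present entered $u'$, and at least $F/2-1\ge1$ of them are still repeated. Thus (T) holds at $u'$.

*(c) $u'$ is terminal.* Here $u$ is the last nonterminal relay. We ensure the following property.

- **(E)** The wires entering terminal relays do not all have one common colour that is missing from the wires entering $\mathsf d$.

Suppose that (E) fails. Since the new state is not rainbow, there are at least two terminal relays. Exactly one link $e$ goes from $u$ to a terminal relay, and no other link enters its head.

If $k=1$, recolour $e$ with another available colour. Otherwise $k=2$ and the other link is $(u,\mathsf d)$. In that case exchange their colours and list $(u,\mathsf d)$ first. Both changes preserve conditions 1 and 2 and establish (E).

If all relays are terminal, (E) holds from the start.

**Step 3: we colour the links leaving terminal relays.** If there are $p$ terminal relays, exactly $p$ colours are missing at $\mathsf d$. They must be assigned bijectively, and each relay forbids only its entering colour. By Hall's theorem, this fails only if all the relays forbid the same missing colour. Property (E) excludes this. ∎

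### G. Proof of Theorem 2

*1) Upper bound:* Take a cut with $\lambda$ forward links, and let $\beta$ be $0$ on the source side and $1$ on the other side. With probability $\doteq\rho^{-\lambda}$, these links satisfy $|h|^2\le1/\rho$ and all gains satisfy $|h|\le1$. On this event every $\rho^{\beta(\sigma)}|\Delta_\sigma|^2$ is bounded. Hence $d_{\rm AF}(r)\le\lambda$ for all $r>0$.

Next take a relay $v$ whose deletion leaves a cut with $\lambda'$ forward links. Define $\beta$ from this cut, put $\beta(v)=1/2$, and fade those links in the same way. Each monomial of $\Delta_\sigma$ contains at most one link at $v$, because $v$ is half-duplex. Therefore $\rho^{\beta(\sigma)}|\Delta_\sigma|^2=O(\rho^{1/2})$, and continuity of $d_\beta$ gives $d_{\rm AF}(1/2)\le\lambda'$.

Finally, putting $\beta=1$ on all relays gives $d_{\rm AF}(1)=0$. Convexity now yields $d_{\rm AF}\le D$.

*2) Lower bounds:* Give each link capacity one and each relay an integer capacity $\kappa$. An acyclic integral flow of value $F$ exists if every separator made of $m$ relays and $\ell$ links satisfies $m\kappa+\ell\ge F$. We have $\ell\ge\lambda$ when $m=0$, and $\ell\ge\lambda'$ when $m=1$. The following choices therefore satisfy the hypotheses of Lemma 2.

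| Condition | $F$ | $\mu$ | $\kappa$ |
|---|---|---|---|
| $\lambda'<\lambda/2$ | $\lambda$ | $2(\lambda-\lambda')$ | $\lambda-\lambda'$ |
| $\lambda'<\lambda/2$ | $2\lambda'$ | $2\lambda'+1$ | $\lambda'$ |
| $2\le\lambda'<\lambda/2$ | $2\lambda'$ | $2\lambda'$ | $\lambda'$ |
| $\lambda'\ge\lambda/2$ | $\lambda$ | $\lambda+1$ | $\lceil\lambda/2\rceil$ |
| $\lambda'\ge\lambda/2$, $\lambda\ge4$, and either $\lambda$ is even or no two relays separate $\mathsf s$ from $\mathsf d$ | $\lambda$ | $\lambda$ | $\lfloor\lambda/2\rfloor$ |

By Lemma 1, each row gives $d_{\rm AF}(r)\ge F-\mu r$. This proves the theorem except in one case.

*3) The remaining case:* Let $F=\lambda\ge7$ be odd, let $\lambda'\ge(F+1)/2$, and suppose that some pair of relays separates $\mathsf s$ from $\mathsf d$. Call a relay a *gate* if it belongs to such a pair.

**Decomposition.** Give the gates capacity $F/2$ and the other relays capacity $(F-1)/2$. The same separator count gives an acyclic real flow $z$ of value $F$. Every gate carries exactly $F/2$. Every $\mathsf s$–$\mathsf d$ path in the support of $z$ meets each separating pair exactly once.

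Split each gate into a receiving half and a transmitting half. Call the resulting connected components of the support *blocks*. A block lies entirely before or entirely after each separating pair. Hence a path never returns to a block, and a block carries flow at most $F$. There are thus two kinds of blocks.

- A *narrow* block has one entry gate and one exit gate.
- A *wide* block carries the whole flow. It starts at $\mathsf s$ or at two gates, and ends at $\mathsf d$ or at two gates.

The wide blocks lie in series. Consecutive ones are joined by two disjoint, possibly empty, chains of narrow blocks.

**Colouring a block.** By integrality of flow polytopes, the restriction of $z$ to a block is the mean of a random integral flow. This flow has load at most $(F-1)/2$ at inner relays and load $(F\pm1)/2$ at gates. In a wide block its value is $F$. We give each such flow an ordered colouring with $F$ colours, treating entry gates as sources and exit gates as destinations.

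In a narrow block the value is less than $F$, so Lemma 2 applies.

In a wide block with two entry gates, first colour the links of the gate that has $(F-1)/2$ of them. Give the other gate's $(F+1)/2$ links a set of colours of which exactly $Z$ have already been used. Their total cost is at most $Z$, so the Fact permits any $Z\in\{0,\dots,(F-1)/2\}$.

No inner relay is tight. Step 1 of Appendix F therefore keeps the state non-rainbow, and Steps 2(a) and 2(b) are not needed. Two points require checking.

- If $k=1$ and the head is an exit gate, at least $(F-1)/2\ge2$ passing wires avoid that head, as required.
- If $Z=0$, the first inner relay sees a rainbow state, but it has $k\le2$. When $k=2$, at most four of its $F-2\ge5$ passing wires end at its heads. A passing colour of cost zero then takes the place of the fresh colour in Step 1.

The last block is completed by Steps 2(c) and 3. If all its inner relays are terminal, one gate feeds at least two of them, so (E) holds.

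Every other wide block contains an inner relay, since $F>4$. Its final state is thus not rainbow. The number $Z'$ of colours entering both exit gates consequently satisfies $1\le Z'\le(F-1)/2$.

**Joining the blocks.** A uniformly random colour of the random flow gives a matching in the block. It contains each link $e$ with probability $z_e/F$, and covers each gate with probability $1/2$.

Proceed from $\mathsf s$ to $\mathsf d$. Draw each block's matching conditionally on covering exactly those entry gates that the preceding blocks left free. This preserves the law of the matching in a narrow block. It does so in a wide block if $Z$ is randomized so that
$$\mathbb EZ=F\cdot\Pr\{\text{both entry gates were left free}\}.\tag{6}$$

At the exit of the preceding wide block, the two covering indicators are unbiased. Their covariance is $\mathbb EZ'/F-1/4$, whose modulus is at most $1/4-1/(2F)$. The two chains act on these indicators as independent binary symmetric channels, which cannot increase this modulus. The right side of (6) therefore lies in $[1/2,(F-1)/2]$, and (6) can be met.

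The union of the matchings defines a random half-duplex mode. Let $c$ be $F$ times its law, with the empty mode discarded. Then $c$ is balanced, $V(c)=F$ and $|c|\le F$.

**Admissibility.** Order the rows and columns of each mode block by block. Its determinant is a product of ratios of leading principal minors, one ratio per block. Each ratio involves only gains of that block, of earlier blocks, and gains independent of the support.

Fix a block and condition on the last two kinds of gains. The block's contribution to $\prod_\sigma|\Delta_\sigma|^{-2\theta c_\sigma}$ is a weighted geometric mean of products of $F$ ratios, each in modulus raised to the power $-2\theta$. Each product arises by fixing one coloured integral flow and, for each of its colours, one matching in the earlier blocks.

This geometric mean is at most the corresponding arithmetic mean. For each product, condition also on the block's unused links. The argument of Appendix E then bounds its expectation by a constant, for any $0<\theta<1$.

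Integrating the blocks in reverse order shows that $c$ is admissible. Proposition 2 gives $d_{\rm AF}(r)\ge F(1-r)=D(r)$. ∎

## References

[1] S. Yang and J.-C. Belfiore, "Towards the optimal amplify-and-forward cooperative diversity scheme," *IEEE Trans. Inf. Theory*, 2007; arXiv:cs/0603123.

[2] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, 2003.

[3] K. Azarian, H. El Gamal, and P. Schniter, "On the achievable diversity-multiplexing tradeoff in half-duplex cooperative channels," *IEEE Trans. Inf. Theory*, 2005.

[4] K. Sreeram, S. Birenjith, and P. V. Kumar, "DMT of multi-hop cooperative networks, Part I," arXiv:0808.0234; published as "DMT of multihop networks: End points and computational tools," *IEEE Trans. Inf. Theory*, 2012.

[5] K. Sreeram, S. Birenjith, and P. V. Kumar, "DMT of multi-hop cooperative networks, Part II," arXiv:0808.0235; published as "DMT of parallel-path and layered networks under the half-duplex constraint," *IEEE Trans. Inf. Theory*, 2013.

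[6] S. Oveis Gharan, A. Bayesteh, and A. K. Khandani, "On the diversity-multiplexing tradeoff in multiple-relay network," *IEEE Trans. Inf. Theory*, 2009; arXiv:0803.3117.

[7] R. Pedarsani, O. Lévêque, and S. Yang, "On the DMT optimality of time-varying distributed rotation over slow fading relay channels," *IEEE Trans. Wireless Commun.*, 2015.

[8] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[9] B. Berndtsson, "Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains," *Ann. Inst. Fourier*, 2006; arXiv:math/0505469.

[10] S. Tavildar and P. Viswanath, "Approximately universal codes over slow-fading channels," *IEEE Trans. Inf. Theory*, 2006.

[11] P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar, and H.-F. Lu, "Explicit space-time codes achieving the diversity-multiplexing gain tradeoff," *IEEE Trans. Inf. Theory*, 2006.

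[12] M. Yuksel and E. Erkip, "Multiple-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective," *IEEE Trans. Inf. Theory*, 2007.

[13] J.-P. Demailly and J. Kollár, "Semi-continuity of complex singularity exponents and Kähler–Einstein metrics on Fano orbifolds," *Ann. Sci. École Norm. Sup.*, 2001.

[14] B. Hajek and G. Sasaki, "Link scheduling in polynomial time," *IEEE Trans. Inf. Theory*, 1988.

[15] T. Ho, M. Médard, R. Koetter, D. R. Karger, M. Effros, J. Shi, and B. Leong, "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory*, 2006.
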